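\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{rmrk}[lemma]{Remark}
\newenvironment{remark}{\begin{rmrk}\rm}{\end{rmrk}}
\numberwithin{equation}{section}
\def\IZ{\mathbb{Z}} \def\P{\mathbf{P}} \def\E{\mathbf{E}}
\def\cF{\mathcal{F}} \def\ep{\varepsilon} \def\n{\noindent}
\def\proof{\smallskip\noindent{\bf Proof. \ }}
\def\proofof#1{\smallskip\noindent{\bf Proof} of Theorem~\ref{#1}. }
\def\qed{\hfill$\blacksquare$\par\smallskip}

\begin{document}
\title{The fundamental diagram of a multi-row traffic flow.\\
       (Why it pays to hesitate before changing the row.)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Blank's model of a road with $K$ rows, in which cars move
forward by rule 184 and a blocked car may pass to a neighbouring row.
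The one-row formula $V=\min(1,\frac1\rho-1)$ for the limit velocity is
known to be an upper bound in this model, and it can fail badly. We
prove that it becomes exact, for every $K$, when the row changes have
an arbitrarily small nondegenerate random component and the initial
distribution is ergodic under the double shift. If $\rho<1/2$, every
car is then blocked only finitely many times. We also find the exact
range of limit velocities over all ergodic initial distributions, treat
the finite ring, and give a sharp lower bound valid for all rules of
row changing, deterministic ones included.
\end{abstract}

\n{\bf Keywords}: traffic flow, lane changing, variational principle,
ballistic annihilation.

\medskip
\n{\bf AMS Subject Classification}: Primary 60K35; Secondary 37B15,
37A50, 90B20.

\section{Introduction}\label{s:intro}

On a road with several rows a car that cannot go forward may go
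sideways. We ask how this affects the fundamental diagram, that is, the
dependence of the limit average velocity $V$ on the density $\rho$.

For one row the answer is well understood. In rule 184, the simplest
model of Nagel--Schreckenberg type \cite{NS}, all particles having an
empty site in front of them advance simultaneously. Blank \cite{Bl00}
proved that
\begin{equation}\label{e:diagram}
  V=\min\Bigl(1,\frac1\rho-1\Bigr)
\end{equation}
for all configurations on a ring and for so-called regular
configurations on $\IZ$ with $\rho\ne1/2$. He also showed that in the
end either no particle or no hole is blocked. Related results are in
\cite{NT,F}, general configurations are treated in \cite{Bl03}, and the
description of rule 184 by ballistic annihilation is developed in
\cite{KS,BF}.

Section 5 of \cite{Bl00} introduced a road with $K$ rows, where a
blocked particle moves to a neighbouring row if the target site and the
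site behind it are empty. For this model \eqref{e:diagram} was obtained
only as an upper bound, together with an example in which $V$ is close
to zero at a density below $1/2$. The later papers \cite{Bl01,Bl03}
prove \eqref{e:diagram} for a different multi-row model, the Burgers
automaton of \cite{NT}. There a car may jump to any row, only the
number of cars in each cross-section matters, and the flow can be split
into independent one-row flows. With changes between neighbouring rows
these numbers no longer determine the motion.

The closest other rigorous work known to us is that of Belitsky, Krug,
Jord\~ao Neves and Sch\"utz \cite{BKNS} on a deterministic two-lane
extension of rule 184. In simulations it is customary to carry out a
permitted change only with some probability \cite{RNSL}. We know of no
result that determines the limit velocity, for three or more rows, in a
model of this kind with either deterministic or random changes.

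We call a rule of row changing {\em hesitant} if, roughly speaking, a
possible change is never certain and never excluded. Our main result,
Theorem~\ref{t:main}, is that for every hesitant rule and every $K$
both \eqref{e:diagram} and Blank's alternative hold, provided that the
initial distribution is ergodic under the shift by two sites. This
covers all Bernoulli measures, with arbitrary densities in the
individual rows, and the critical density $1/2$. No symmetry between
left and right changes is assumed. Neither randomness of the rule nor
the condition on the double shift can be dropped.

The complete picture is best stated in terms of the number $c=K\rho$ of
particles per cross-section and the limit flux $J=cV$. Write $\|c\|$
for the distance from $c$ to the nearest integer. We prove the
following for ergodic initial distributions (see Fig.~\ref{f:diagram}):
$$\begin{array}{ll}
 \mbox{any rule:} & \|c\|\le J\le\min(c,K-c),\\[2pt]
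 \mbox{hesitant rule:} & \min(c,K-c,1-\|c\|)\le J\le\min(c,K-c),\\[2pt]
 \mbox{hesitant rule, ergodic double shift:} & J=\min(c,K-c).
\end{array}$$
All these bounds are sharp.

\begin{figure}[htbp]\begin{center}\setlength{\unitlength}{1pt}
\begin{picture}(250,140)\footnotesize
 \put(20,20){\vector(1,0){220}} \put(20,20){\vector(0,1){115}}
 \put(70,70){\line(1,-1){25}}  \put(95,45){\line(1,1){25}}
 \put(120,70){\line(1,-1){25}} \put(145,45){\line(1,1){25}}
 \qbezier[10](45,45)(57.5,32.5)(70,20)
 \qbezier[10](70,20)(82.5,32.5)(95,45)
 \qbezier[10](95,45)(107.5,32.5)(120,20)
 \qbezier[10](120,20)(132.5,32.5)(145,45)
 \qbezier[10](145,45)(157.5,32.5)(170,20)
 \qbezier[10](170,20)(182.5,32.5)(195,45)
 \thicklines
 \put(20,20){\line(1,1){100}} \put(120,120){\line(1,-1){100}}
 \put(68,9){1} \put(118,9){2} \put(168,9){3} \put(218,9){4}
 \put(238,9){$c$} \put(10,67){1} \put(10,117){2} \put(25,130){$J$}
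\end{picture}\end{center}
\caption{The limit flux for $K=4$: the diagram \eqref{e:diagram} (thick
line), the lower boundary for hesitant rules (thin line), and the lower
boundary for all rules (dotted line).\label{f:diagram}}
\end{figure}

The proof follows the blocked particles and blocked holes, which we
call defects. As in \cite{KS,BF}, they move with velocities $\pm1$ and
annihilate in pairs. A row change can be viewed as leaving two defects
in their rows and reversing their velocities. We show that the defects
which survive in a row finally move in step, and that this forces the
neighbouring rows to freeze in the frame moving with them. A frozen row
either has surviving defects of the same direction or is exactly
$\dots1010\dots$, and the latter is incompatible with ergodicity of the
double shift. This last step is in the spirit of site recurrence for
annihilating random walks \cite{Ar}.

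Section~\ref{s:model} defines the model and treats arbitrary rules.
Sections~\ref{s:finite} and~\ref{s:unbounded} deal with hesitant rules
on the finite and on the unbounded lattice. Section~\ref{s:two} solves
a deterministic model with two rows, and Section~\ref{s:tracer} applies
the main result to the passive tracer of \cite{Bl00}.

We cite \cite{BKNS} from memory, as treating the long-time flux and an
even/odd effect, and have not been able to compare its rules with ours.
We therefore claim no priority for the two-row Theorem~\ref{t:two}. No
other result depends on that theorem.

\section{2D traffic model and the variational principle}\label{s:model}

A configuration is a function $X:\IZ\times\{1,\dots,K\}\to\{0,1\}$. The
site $(x,y)$ lies in column $x$ and row $y$. It holds a particle if
$X(x,y)=1$ and a hole otherwise. If $X(x,y)=1$ and $X(x+1,y)=0$, this
particle and this hole are {\em free} and form a {\em free pair}. Free
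pairs are disjoint, and every other site $(x,y)$ holds a {\em defect}
of one of two kinds:
\begin{itemize}
\item a {\em blocked hole}, $X(x-1,y)=X(x,y)=0$, which has the sign $+$;
\item a {\em blocked particle}, $X(x,y)=X(x+1,y)=1$, which has the
      sign $-$.
\end{itemize}
A row without defects is {\em alternating}, i.e. equal to
$\dots1010\dots$. Two defects are {\em partners} if they have opposite
signs and lie in the same column in neighbouring rows.

To pass from $X_t$ to $X_{t+1}$, one chooses in each column a set of
disjoint pairs of partners. Then, simultaneously, every free pair $10$
becomes $01$, and in every chosen pair the particle and the hole trade
places. The latter move is called an {\em exchange}.

The choice is made by a {\em rule}. This is a fixed measurable function
of the columns of $X_t$ within a fixed distance from the column $x$ and
of a random variable $\omega(x,t)$, uniform on $[0,1]$. A rule that
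ignores $\omega$ is {\em deterministic}. The rule described in words in
\cite[Section 5]{Bl00} is of this type. We use two settings.
\begin{itemize}
\item {\em Finite lattice.} $X_0$ is any configuration that is
$N$-periodic in $x$, $N\ge2$, with $m$ particles per period. The
variables $\omega(x,t)$ are $N$-periodic in $x$ and otherwise
independent.
\item {\em Unbounded lattice.} The law of $X_0$ is invariant and
ergodic under the shift $\sigma$ by one column. The $\omega(x,t)$ are
independent of each other and of $X_0$. The pair $(X_0,\omega)$ is then
ergodic, as the product of an ergodic and a mixing system, so spatial
averages are almost surely equal to expectations.
\end{itemize}
Let $c$, $J_t$, $\bar a_t$, $\bar b_t$ be the spatial averages, per
column, of the numbers of particles, free pairs, blocked holes and
blocked particles at time $t$. The value $c$ is conserved, and we
assume $0<c<K$. The density is $\rho=c/K$ and the average velocity is
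$V_t=J_t/c$. Counting particles and holes gives
\begin{equation}\label{e:count}
  J_t=c-\bar b_t=K-c-\bar a_t .
\end{equation}
The {\em dual} configuration $X^*(x,y):=1-X(-x,y)$ evolves according to
a rule of the same class, with the signs of defects interchanged.

\begin{theorem}\label{t:any}
For any rule and in both settings $J_t$ is nondecreasing, and its limit
$J$ satisfies
$$ \|c\|\le J\le\min(c,K-c). $$
On the finite lattice $J_t$ satisfies these bounds for all
$t\ge\lfloor N/2\rfloor$.
\end{theorem}

The monotonicity extends the variational principle of \cite{Bl00} to
several rows. For $K=1$ the two bounds coincide and give
\eqref{e:diagram}.

Let $A_t(x)$ and $B_t(x)$ be the sets of rows in which column $x$ of
$X_t$ has a blocked hole and a blocked particle, respectively. Let
$A'_t(x)$ and $B'_t(x)$ be the sets of rows in which these same sites
hold a hole and a particle, respectively, after the exchanges. Thus
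$|A'_t(x)|=|A_t(x)|$ and $|B'_t(x)|=|B_t(x)|$.

\begin{lemma}\label{l:defects}
For all $x$ and $t$,
\begin{equation}\label{e:defects}
 A_{t+1}(x+1)=A'_t(x)\setminus B'_t(x+1),\qquad
 B_{t+1}(x)=B'_t(x+1)\setminus A'_t(x).
\end{equation}
\end{lemma}

\proof Fix a row $y$. Its site $x$ holds a particle at time $t+1$
exactly when it was a free hole at time $t$ or $y\in B'_t(x)$. Suppose
that $x$ and $x+1$ both hold particles at time $t+1$. Then $x+1$ was
not a free hole, since otherwise $x$ would now be empty. Hence
$y\in B'_t(x+1)$, and clearly $y\notin A'_t(x)$. Conversely, if
$y\in B'_t(x+1)$, then $x$ was not a free particle, so it holds a
particle at time $t+1$ unless $y\in A'_t(x)$. This proves the second
formula. The first is dual to it. \qed

We read \eqref{e:defects} as follows. {\em A defect never leaves its
row, and an exchange reverses the signs of the two defects involved.}
After the exchanges each defect moves by one site in the direction of
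its sign, except that two defects which would jump over each other
annihilate. No defects are created, so each can be labelled by its
initial site. The defects of a row keep their order. Consecutive ones
are at odd distance, because the sites between them are covered by free
pairs.

The numbers of defects on the diagonals of space-time are
$$ a_t(i):=|A_t(i+t)|,\qquad b_t(j):=|B_t(j-t)| .$$

\begin{lemma}\label{l:diag}
The sequences $a_t(i)$ and $b_t(j)$ are nonincreasing in $t$. If
$i\le j$ and $t\ge(j-i)/2$, then $a_t(i)+b_t(j)\le K$.
\end{lemma}

\proof The first claim follows from \eqref{e:defects}. If $j-i=2s$, the
sets $A_s(i+s)$ and $B_s(j-s)$ belong to the same column and are
disjoint. If $j-i=2s+1$, the sets $A_{s+1}(i+s+1)$ and $B_{s+1}(i+s)$
are disjoint by \eqref{e:defects}. Monotonicity does the rest. \qed

\proofof{t:any} The averages of $a_t(\cdot)$ and $b_t(\cdot)$ are
$\bar a_t$ and $\bar b_t$. So the monotonicity and the upper bound
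follow from Lemma~\ref{l:diag} and \eqref{e:count}.

On the finite lattice let $t\ge\lfloor N/2\rfloor$ and
$k:=\max_jb_t(j)$. For each $i$ this maximum is attained at some
$j\in[i,i+N-1]$, so $a_t(i)\le K-k$. Hence $\bar b_t\le k$ and
$\bar a_t\le K-k$, and \eqref{e:count} gives $J_t\ge|c-k|\ge\|c\|$.

On the unbounded lattice pass to the limits $a_\infty(i)$ and
$b_\infty(j)$, and let $k$ be the essential supremum of $b_\infty(0)$.
By ergodicity, almost surely $b_\infty(j)=k$ for arbitrarily large $j$.
Thus $a_\infty(i)\le K-k$ for all $i$, and we conclude as before. \qed

\begin{corollary}
If $\rho\le1/(2K)$, then $V_t\to1$ for every rule.
\end{corollary}

\begin{remark}
The lower bound is attained by the rule without exchanges, when all
rows but one are full or empty. At half-integer $c$ it is attained, for
every rule, by the example of \cite{Bl00}: some full rows, then one
alternating row, then empty rows. No defect in this example ever has a
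partner, and $J=1/2$.
\end{remark}

\section{Hesitant drivers on the finite lattice}\label{s:finite}

A rule is {\em hesitant} if the following two conditions hold in a
column, whatever the configuration:
\begin{itemize}
\item[(H1)] with positive probability no exchange takes place;
\item[(H2)] each defect that has a partner takes part in an exchange
            with positive probability.
\end{itemize}
There are finitely many local configurations, so these probabilities
are at least some $\ep>0$. The dual of a hesitant rule is hesitant.

For example, let each blocked particle independently try to go left, to
go right or to stay, with three positive probabilities, and resolve
conflicts in any fixed way. As another example, take any rule, such as
that of \cite{Bl00}, and with a small probability replace its choice in
a column by a uniformly chosen set of disjoint pairs of partners.

\begin{theorem}\label{t:finite}
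For a hesitant rule and any initial configuration on the finite
lattice, almost surely $J_t=J$ for all large $t$, and
$$ J=\min\Bigl(c,\;K-c,\;\frac KN\Bigl\lfloor\frac N2\Bigr\rfloor\Bigr) $$
unless $N$ is even and some row becomes alternating. In that case
$J\ge\min(c,K-c,1-\|c\|)$.
\end{theorem}

The displayed value is an upper bound for the flux of any configuration
with the same $N$ and $m$. So on a ring of odd length the flow always
reaches the largest possible flux.

The three lemmas below hold in both settings and will be used again in
the next section. They rest on two standard facts.

(BC) Let $\cF_t$ be generated by $X_0$ and the $\omega(\cdot,s)$ with
$s<t$. Fix $n\ge1$ and $\delta>0$. Suppose that $E_t\in\cF_t$,
$G_t\in\cF_{t+n}$ and $\P(G_t\,|\,\cF_t)\ge\delta$ on $E_t$. Then,
almost surely, if infinitely many $E_t$ occur, so do infinitely many
$G_t$. This is L\'evy's extension of the Borel--Cantelli lemma
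\cite[Theorem 12.15]{Wi}, applied along each residue class modulo $n$.

(R) A set of columns defined from the evolution in a shift-covariant
way is almost surely empty or unbounded in both directions. This
follows from periodicity in the first setting and from Poincar\'e
recurrence in the second.

Call a defect {\em permanent} if it is never annihilated. By (R), the
permanent defects of a row, if there are any, extend to infinity in
both directions. Two consecutive permanent defects are separated by
finitely many others, and these disappear in finite time. From then on
their distance is odd.

\begin{lemma}\label{l:pairs}
For a hesitant rule the following statements hold almost surely.
\begin{itemize}
\item[(a)] Let $\alpha$ be a permanent defect and $\beta$ the next
permanent defect to the right in its row. For each $d$ there are only
finitely many moments at which their distance is at most $d$, $\alpha$
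has the sign $+$ and $\beta$ has the sign $-$.
\item[(b)] If two permanent defects of one row (distinct modulo $N$ on
the finite lattice) have equal signs at all large times, then this sign
is eventually constant.
\item[(c)] A permanent defect whose sign is eventually constant has a
partner at only finitely many moments.
\end{itemize}
\end{lemma}

\proof There are countably many labels, so we may fix the labels
$\alpha,\beta$, apply (BC), and only afterwards assume permanence.

(a) Let $E_t$ be the event that at time $t$ both defects exist, no
defect lies between them, their distance is at most $d$, and their
signs are $+$ and $-$. If no exchange takes place in the columns that
they occupy, they approach and annihilate each other within $d$ steps.
By (H1) this has conditional probability at least $\ep^{2d}$. Take for
$G_t$ the event that $\alpha$ is annihilated during these $d$ steps. If
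$\alpha$ is permanent, no $G_t$ occurs, so only finitely many $E_t$ do.

(b) Let $E_t$ be the event that both defects exist, their signs are
equal, and $\alpha$ has a partner. Let $G_t$ be the event that, in
addition, $\alpha$ is exchanged and $\beta$ is not. The two columns use
independent variables $\omega$, so $\P(G_t\,|\,\cF_t)\ge\ep^2$ on
$E_t$. For permanent defects $G_t$ makes the signs differ at time
$t+1$. Under the hypothesis of (b), therefore, only finitely many $E_t$
occur, and $\alpha$ is exchanged only finitely many times.

(c) By (H2) and (BC), a defect that has a partner infinitely often is
exchanged infinitely often. \qed

Call a row {\em neutral} if it has no permanent defects. Call it {\em
positive} ({\em negative}) if it has permanent defects and each of them
has the sign $+$ (the sign $-$) at all large times. The {\em frame
position} of the site $(x,y)$ at time $t$ is $x-t$. In one step the
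frame position of a surviving defect stays the same if its new sign is
$+$, and decreases by $2$ if its new sign is $-$.

\begin{lemma}\label{l:spread}
For a hesitant rule the following holds almost surely. Let the row $y$
be positive, and let $y'$ be a row with $|y'-y|\le1$. Then:
\begin{itemize}
\item[(a)] for each $i$, the site $(i+t,y')$ holds a blocked particle
for only finitely many $t$;
\item[(b)] the limits $Y(i,y'):=\lim_{t\to\infty}X_t(i+t,y')$ exist,
and $Y(\cdot,y')$ does not contain $11$;
\item[(c)] the row $y'$ is positive if $Y(\cdot,y')$ contains $00$.
Otherwise it is neutral and $Y(\cdot,y')$ is alternating.
\end{itemize}
\end{lemma}

\proof (a) Fix integers $i$ and $k=i-2n$ with $n\ge1$. Let $E_t$ be the
event $y'\in B_t(i+t)$. Let $G_t$ be the event that
$$ y'\in B_{t+n}(k+t+n)\qquad\mbox{or}\qquad
   a_{t+n}(i')<a_t(i')\ \mbox{ for some } i'\in(k,i). $$
Suppose that $E_t$ occurs and that, for $s=0,\dots,n-1$, no exchange
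takes place in column $i+t-s$ at time $t+s$. Then the defect at
$(i+t,y')$ moves left. It either reaches the frame position $k$ at time
$t+n$, or annihilates with a blocked hole whose frame position lies in
$(k,i)$. Hence $\P(G_t\,|\,\cF_t)\ge\ep^n$ on $E_t$, and (BC) applies
simultaneously to all $i$, $k$ and $y'$.

Each permanent defect of the row $y$ has a final frame position. These
positions are unbounded from below, and consecutive ones differ by odd
numbers. So for a given $i$ we can choose $k<i$ of the same parity that
is the final frame position of a permanent defect $\alpha$ of the row
$y$. For this $k$ the first alternative in $G_t$ occurs finitely often.
Indeed, for large $t$ it is impossible if $y'=y$, and if $y'\ne y$ it
gives $\alpha$ a partner, which Lemma~\ref{l:pairs}(c) excludes. The
second alternative occurs finitely often because the $a_t(i')$ are
nonincreasing nonnegative integers. So only finitely many $E_t$ occur.

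(b) If $y'\in B'_t(i+t)$, then by \eqref{e:defects} either
$y'\in B_{t+1}(i+t-1)$ or $a_{t+1}(i-1)<a_t(i-1)$. By (a), applied to
$i-2$, this happens only finitely often. Thus for large $t$ we have
$y'\notin B_t(i+t)$ and $y'\notin B'_t(i+t+1)$. For such $t$ the site
$(i+t+1,y')$ holds a particle at time $t+1$ exactly when $(i+t,y')$
holds a free particle at time $t$, and this is so exactly when
$X_t(i+t,y')=1$. Hence the limit exists. It contains no $11$ by (a).

(c) Suppose that some permanent defect of the row $y'$ has the sign $-$
infinitely often. By (R) there are infinitely many such defects
starting to the right of column $1$. Each of them is at some moment a
blocked particle at the frame position $0$ or $1$, which contradicts
(a). So the row $y'$ is positive or neutral. If it is positive, the
final frame position of any of its permanent defects gives $00$ in
$Y(\cdot,y')$. Conversely, let $Y(i-1,y')=Y(i,y')=0$. Then $(i+t,y')$
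holds a blocked hole for all large $t$. By \eqref{e:defects} it is
always the same defect, so the row is not neutral. Finally, a sequence
without $00$ and $11$ is alternating. \qed

The dual statement holds for negative rows.

\begin{lemma}\label{l:types}
For a hesitant rule the following holds almost surely on the event that
every row is positive, negative or neutral. If there is no positive row
or no negative row, then $J=\min(c,K-c)$. Otherwise there is a neutral
row and $J\ge1-\|c\|$.
\end{lemma}

\proof On the unbounded lattice the type of a row is shift-invariant,
hence almost surely constant. In a positive row the density of blocked
particles tends to zero by Lemma~\ref{l:spread}(a), using bounded
convergence in the unbounded case. In a negative row the same is true
of blocked holes. In any row the density of defects at time $t$ equals
the density of those initial defects that survive until time $t$. In a
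neutral row it therefore tends to zero.

So, if there are $k$ positive and $l$ negative rows, then
$\lim\bar a_t\le k$ and $\lim\bar b_t\le l$. If $kl=0$, the claim
follows from \eqref{e:count}. Otherwise there is a neutral row, since
by Lemma~\ref{l:spread}(c) a positive and a negative row cannot be
neighbours. Then $k\le K-1-l$, and \eqref{e:count} gives
$$ J\ge\max(c-l,\;l+1-c)=\tfrac12+\bigl|c-l-\tfrac12\bigr|
    \ge1-\|c\| .$$
\qed

\proofof{t:finite} After a finite time only permanent defects remain,
and $J_t$ is constant. Consider a row with at least two of them per
period. By Lemma~\ref{l:pairs}(a) with $d=N$, at large times no defect
of sign $+$ in this row is followed by one of sign $-$. On a ring this
means that all signs are equal. By Lemma~\ref{l:pairs}(b) the row is
positive or negative.

The number of defects of a row, per period, has the parity of $N$. If
$N$ is even, every row is therefore positive, negative or neutral, and
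a neutral row becomes alternating. Lemma~\ref{l:types} gives the
result, because here $\frac KN\lfloor\frac N2\rfloor=\frac K2\ge
\min(c,K-c)$.

If $N$ is odd, no row is neutral. If some row retains three or more
defects per period, it is positive or negative. By
Lemma~\ref{l:spread}(c) all rows then have the same type, and
$J=\min(c,K-c)$. Otherwise each row retains exactly one defect, and
$J=\frac KN\lfloor\frac N2\rfloor$. In both cases $J$ equals one of its
three upper bounds, hence their minimum. \qed

\section{Hesitant drivers on the unbounded lattice}\label{s:unbounded}

\begin{theorem}\label{t:main}
Let $K\ge1$, let the rule be hesitant, and let the law of $X_0$ be
shift-invariant and ergodic under $\sigma^2$. Then $V_t$ is
nondecreasing and converges to $\min(1,\frac1\rho-1)$. Moreover, the
following holds almost surely.
\begin{itemize}
\item[(a)] If $\rho<1/2$, every particle is blocked only finitely many
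times. The limit $Y(i,y)=\lim_{t\to\infty}X_t(i+t,y)$ exists and
consists of free particles, and each of its rows has a density
$r_y<1/2$.
\item[(b)] If $\rho>1/2$, the dual statements hold. In particular,
every hole is blocked only finitely many times.
\item[(c)] If $\rho=1/2$, every defect is annihilated, and the density
of each row tends to $1/2$.
\end{itemize}
\end{theorem}

The hypothesis holds for every mixing measure. Note that by (a), however
strongly drivers prefer one side, the rows on that side do not stay
congested.

\begin{theorem}\label{t:region}
Fix a hesitant rule and $c\in(0,K)$. The limit fluxes obtained from
ergodic initial distributions with $c$ particles per column fill
exactly the interval
$$ \min(c,\;K-c,\;1-\|c\|)\le J\le\min(c,\;K-c). $$
\end{theorem}

On the ring the distance between surviving defects was bounded by $N$.
The next lemma replaces that bound by a bound on the mean distance.

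\begin{lemma}\label{l:order}
For a hesitant rule on the unbounded lattice, almost surely every row
is positive, negative or neutral.
\end{lemma}

\proof Let the row $y$ be non-neutral, which is an event of probability
$0$ or $1$. For a permanent defect $\alpha$ of this row, let $\beta$ be
the next permanent defect to the right. Let $\alpha_t<\beta_t$ be their
columns at time $t$, and put $D_t(\alpha):=\beta_t-\alpha_t$. For each
$t$ the intervals $[\alpha_t,\beta_t)$ partition $\IZ$.

We use the mass transport principle (see \cite{BLPS}), which on $\IZ$
is immediate. Put $f(x,x')=1$ if a permanent defect $\alpha$ starts at
$(x,y)$ and $x'\in[\alpha_t,\beta_t)$, and $f(x,x')=0$ otherwise. Shift
invariance gives $\E f(0,x)=\E f(-x,0)$. Summing over $x$, we get
$$ \E\bigl[D_t(\alpha);\ \mbox{a permanent defect $\alpha$ starts at }
   (0,y)\bigr]=1\qquad\mbox{for all }t .$$
By Fatou's lemma, almost surely $d:=\liminf_tD_t(\alpha)$ is finite for
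every permanent $\alpha$ in the row.

Suppose that $D_t(\alpha)$ is not eventually equal to $d$. Then there
are infinitely many $t$ with $D_{t+1}(\alpha)=d<D_t(\alpha)$. For such
$t$ the defect $\alpha$ has just moved right and $\beta$ has just moved
left, so their signs at time $t+1$ are $+$ and $-$. This contradicts
Lemma~\ref{l:pairs}(a).

Thus $D_t(\alpha)$ is eventually constant, which means that $\alpha$
and $\beta$ have equal signs at all large times. By
Lemma~\ref{l:pairs}(b) this sign is eventually constant. Since this
applies to every consecutive pair, all permanent defects of the row
have the same final sign. \qed

\proofof{t:main} The pair $(X_0,\omega)$ is ergodic under $\sigma^2$.
For a row $y'$ consider the event that the limit $Y(\cdot,y')$ exists,
is alternating, and has $Y(0,y')=1$. This event is $\sigma^2$-invariant
and disjoint from its image under $\sigma$, which has the same
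probability. Its probability is thus at most $1/2$, hence zero. So
almost surely no row has an alternating limit.

By Lemma~\ref{l:spread}(c), the neighbours of a positive row are now
positive. By duality, the neighbours of a negative row are negative.
Lemma~\ref{l:order} leaves three cases: all rows are positive, all are
negative, or all are neutral. In each case Lemma~\ref{l:types} gives
$J=\min(c,K-c)$, and this is the formula for the velocity.

Let all rows be positive. By Lemma~\ref{l:spread} the limit $Y$ exists,
and each of its rows contains $00$ but not $11$. Since $Y$ is
stationary and ergodic, its row $y$ has the density
$r_y=\P(Y(0,y)=1)<1/2$. By bounded convergence $\sum_yr_y=c$, so
$\rho<1/2$.

The frame position of a particle decreases by one at each step at which
it is blocked, whether or not it changes its row. At all other steps it
stays the same. If some particle were blocked infinitely often, then by
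(R) infinitely many such particles would start to the right of column
$0$. Each of them would at some moment be blocked at the frame position
$0$, and at most $K$ can be there at once. This contradicts
Lemma~\ref{l:spread}(a). So all statements of (a) hold in this case.

If all rows are negative, duality gives $\rho>1/2$ and the statements
of (b). If all rows are neutral, the density of defects in each row
tends to zero. Then the density of each row tends to $1/2$, and
$\rho=1/2$. The three cases thus correspond exactly to (a), (b) and
(c). \qed

\proofof{t:region} The bounds follow from Lemmas~\ref{l:order}
and~\ref{l:types} and Theorem~\ref{t:any}. By Theorem~\ref{t:main} the
upper bound is attained by a Bernoulli measure.

It remains to realize a value $J$ with $1-\|c\|\le J<\min(c,K-c)$. These
inequalities force $1<c<K-1$. Put $l:=\lfloor c\rfloor$, so that
$1\le l\le K-2$ and $1-\|c\|=\max(c-l,l+1-c)$. Then
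$$ \bar b:=c-J\in(0,l],\qquad \bar a:=K-c-J\in(0,K-1-l]. $$
Choose the rows independently. Rows $1,\dots,l$ are stationary Markov
chains without $00$, in which $11$ has the density $\bar b/l$. Row $l+1$
is alternating, with a uniformly random phase. The other rows are
stationary Markov chains without $11$, in which $00$ has the density
$\bar a/(K-1-l)$. All these chains are mixing, so the resulting measure
is ergodic. No defect ever has a partner and no annihilation occurs. By
\eqref{e:count} the number of particles per column is
$(K+\bar b-\bar a)/2=c$, and the flux is $(K-\bar a-\bar b)/2=J$ at all
times. \qed

\begin{remark}\label{r:sharp}
The hypotheses of Theorem~\ref{t:main} cannot be dropped. For $K\ge3$,
Theorem~\ref{t:region} shows that ergodicity under $\sigma$ is not
enough. For $K\ge2$, no deterministic rule satisfies the conclusion of
Theorem~\ref{t:main} for all the measures considered there. Indeed,
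start from a configuration with some rows full and the others empty.
Under a deterministic rule it stays independent of $x$, so $J=0$. The
rule without exchanges satisfies (H1), and the rule of the next section
satisfies (H2), so both conditions are needed.
\end{remark}

\begin{remark}
Read literally, with its occupied virtual row $0$, the verbal rule of
\cite{Bl00} never brings a particle into row $1$. For $K\ge2$ and the
Bernoulli measure with $\rho=1/2$, this row loses the density $1/16$ at
the first step, so $J\le K/2-1/16$. An arbitrarily small hesitant
perturbation restores $J=K/2$.
\end{remark}

\section{Deterministic model with two rows}\label{s:two}

Let $K=2$, number the rows modulo $2$, and let every pair of partners
be exchanged. This is the rule of \cite{Bl00} with changes allowed in
both directions. By Remark~\ref{r:sharp} it has exceptional initial
configurations. Nevertheless it can be solved exactly.

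\begin{theorem}\label{t:two}
For this rule the following statements hold.
\begin{itemize}
\item[(a)] On the finite lattice with $N$ even and $m$ odd,
$J_t=\min(c,2-c)$ for every initial configuration and all $t\ge N-1$.
\item[(b)] Let the sites be initially independent, and occupied with
probability $\rho_y$ in row $y$, where $(\rho_1,\rho_2)\notin\{0,1\}^2$.
Then $J=\min(c,2-c)$.
\item[(c)] If in addition $\rho_1=\rho_2$, then at every moment $J_t$
is the same as for two rows without exchanges (and so is given by the
formula of \cite{F}).
\end{itemize}
\end{theorem}

Let $\nu_t(x)$ and $f_t(x)$ be the numbers of particles and of free
particles in column $x$. Since
$\nu_{t+1}(x)=\nu_t(x)-f_t(x)+f_t(x-1)$, there is a height function
with
$$ h_0(0)=0,\qquad h_t(x)-h_t(x-1)=\nu_t(x),\qquad
   h_{t+1}(x)=h_t(x)-f_t(x). $$
We use its parity to relabel the rows. For $\gamma\in\IZ/2\IZ$ put
$$ \zeta_t(x,y):=1-X_t(x,y)-X_t(x+1,y),\qquad
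   \eta_t(x,\gamma):=\zeta_t\bigl(x,\gamma+h_t(x)\bigr). $$
Thus $\zeta_t(x,y)=1$ means $y\in A_t(x+1)$, and $\zeta_t(x,y)=-1$
means $y\in B_t(x)$.

\begin{lemma}\label{l:gauge}
With $u^\pm:=\max(\pm u,0)$,
\begin{equation}\label{e:gauge}
 \eta_{t+1}(x,\gamma)=\eta_t(x-1,\gamma)^+-\eta_t(x+1,\gamma)^- .
\end{equation}
\end{lemma}

\proof An exchange occurs in a column exactly when it has one defect of
each sign. Hence, as subsets of $\IZ/2\IZ$,
$$ A'_t(x)=A_t(x)+|B_t(x)|,\qquad B'_t(x)=B_t(x)+|A_t(x)| .$$
Also $\nu_t(x)=f_t(x)+|B_t(x)|$ and $2-\nu_t(x+1)=f_t(x)+|A_t(x+1)|$.
Therefore
$$ h_{t+1}(x)=h_t(x-1)+|B_t(x)|\equiv h_t(x+1)+|A_t(x+1)|\pmod2 .$$
Put $y=\gamma+h_{t+1}(x)$. By these relations, $y\in A'_t(x)$ is
equivalent to $\eta_t(x-1,\gamma)=1$, and $y\in B'_t(x+1)$ is
equivalent to $\eta_t(x+1,\gamma)=-1$. By \eqref{e:defects},
$\zeta_{t+1}(x,y)$ is the difference of the indicators of these two
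events. \qed

Without exchanges $\zeta_t$ itself satisfies \eqref{e:gauge}. So the
relabelling removes the interaction between the rows, and we can use
the known solution by running minima \cite{BF}.

\proofof{t:two} Fix $\gamma$ and choose $W$ with
$\eta_0(x,\gamma)=W(x+1)-W(x-1)$. Put
$W_t(x):=\min_{0\le k\le t}W(x-t+2k)$. Then
$W_{t+1}(x)=\min(W_t(x-1),W_t(x+1))$, and \eqref{e:gauge} gives by
induction $\eta_t(x,\gamma)=W_t(x+1)-W_t(x-1)$. In particular,
\begin{equation}\label{e:record}
 \eta_t(x,\gamma)=-1\quad\Longrightarrow\quad
 W(x+t+1)<W(x+t+1-2k)\ \mbox{ for }1\le k\le t+1 .
\end{equation}
The rule and the hypotheses are self-dual, so in (a) and (b) we may
assume $c\le1$.

(a) Since $m$ is odd, $\eta_0(x+N,\gamma)=\eta_0(x,\gamma+1)$. Since
$N$ is even, $W(x+N)-W(x-N)$ is therefore the sum of $\zeta_0(x',y)$
over both rows and over all $x'$ of one parity in a period. This sum is
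$N-m\ge0$. By \eqref{e:record} with $t=N-1$ and $k=N$, there are no
blocked particles at time $N-1$, and hence none later.

(b) Write $\eta_0(x,\gamma)=v(x)+(-1)^{\gamma+h_0(x)}w(x)$, where $v$
and $w$ are the half-sum and the half-difference of $\zeta_0(x,0)$ and
$\zeta_0(x,1)$. For $x$ of a fixed parity the $v(x)$ are independent,
with mean $1-c$. Consider the product of the second terms at $x$ and at
$x'\ge x+2$. Each of the columns $x+2,\dots,x'-1$ contributes to it an
independent factor of mean $\lambda=(1-2\rho_1)(1-2\rho_2)$, where
$|\lambda|<1$. Its expectation is thus at most $|\lambda|^{x'-x-2}$ in
absolute value.

It follows that $S_k:=W(2k)-W(0)$ satisfies
$\E(S_k-k(1-c))^2=O(k)$. The increments of $S_k$ are bounded, so
$M_n:=\max_{0\le k\le n}|S_k-k(1-c)|$ has expectation $o(n)$. Take
$n=t+1$ and the $n$ sites $x=2k-t-1$, $1\le k\le n$. By
\eqref{e:record}, the integers $S_k$ strictly decrease along those
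sites at which $\eta_t(x,\gamma)=-1$. As $c\le1$, there are at most
$1+2M_n$ such sites. Summing over $\gamma$ and taking expectations, we
get $n\bar b_t=o(n)$. Hence $J=c$.

(c) Fix a parity $q$. For each $x\equiv q$ with $h_0(x)$ odd,
interchange the two rows in the columns $x$ and $x+1$. For $x\equiv q$,
the field $\zeta$ of the new configuration equals $\eta_0(x,\cdot)$.
The function $h_0$ depends only on the column sums. Given these sums,
the columns are independent, and the law of each is invariant under the
interchange. So $(\eta_0(x,\cdot))_{x\equiv q}$ has the same law as
$(\zeta_0(x,\cdot))_{x\equiv q}$. The recursion \eqref{e:gauge}
expresses $\eta_t(x,\cdot)$ through initial values of one parity only.
Hence $\eta_t(x,\cdot)$ has the law that $\zeta_t(x,\cdot)$ has without
exchanges, and the values of $\bar b_t$ agree. \qed

\section{Passive tracer in the multi-row flow}\label{s:tracer}

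Following \cite{Bl00}, place in row $y$ a tracer that does not affect
the flow. If it is in column $z_t$ at time $t$, then $z_{t+1}$ is the
column of the nearest particle of $X_t$ in this row strictly to the
right of $z_t$ (motion along the flow) or strictly to the left of it
(motion against the flow). For one row and $\rho<1/2$ the second motion
is the faster one \cite[Theorem 6.1]{Bl00}. With hesitant drivers the
same is true in every row.

\begin{theorem}\label{t:tracer}
Assume the hypotheses of Theorem~\ref{t:main} and $\rho<1/2$, and let
the initial density of the row $y$ lie in $(0,1)$. Then $0<r_y<1/2$,
and almost surely $z_t/t\to1$ for the motion along the flow, while
$z_t/t\to-(\frac1{r_y}-1)<-1$ for the motion against it.
\end{theorem}

\proof The row $y$ initially has a positive density of free pairs. This
density does not decrease, because no defects are created. So the
tracer is well defined and $r_y>0$.

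Put $u_t:=z_t-t$ and $p_t:=z_{t+1}-t$, so that $u_{t+1}=p_t-1$. Fix $T$
and call $i$ {\em settled} if $X_t(i+t,y)=Y(i,y)$ for all $t\ge T$. The
density $\delta_T$ of unsettled sites tends to zero as $T\to\infty$.

For the motion along the flow $u_t$ is nondecreasing. If
$\delta_T<r_y$, there is a settled particle of $Y$ at some $p>u_T$.
Then $u_t<p$ for all $t\ge T$, and $z_t/t\to1$.

For the motion against the flow $p_{t+1}\le p_t-2$. If $t\ge T$ and
$p_t$ is settled, then $p_t$ is a particle of $Y$. Conversely, let
$p<u_T$ be a particle of $Y$ such that $p$ and $p+1$ are settled, and
let $t$ be the last moment with $u_t>p$. Then $p_t\in\{p,p+1\}$, and
$Y(p+1,y)=0$ forces $p_t=p$. Thus $t-T$ differs from the number of
particles of $Y$ in $[u_t,u_T]$ by at most a constant plus twice the
number of unsettled sites in this interval. The ergodic theorem gives
$\limsup_t\bigl|\,t/|u_t|-r_y\bigr|\le2\delta_T$. Letting $T\to\infty$,
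we obtain $u_t/t\to-1/r_y$. \qed

\section{Conclusion}\label{s:conclusion}

With hesitant drivers, the one-row fundamental diagram and the
alternative between free particles and free holes extend to any number
of rows. On the unbounded lattice the only obstruction is the one seen
in the example of \cite{Bl00}: an alternating row that separates a
congested part of the road from a dilute one.

Two questions remain open. First, for deterministic rules with $K\ge3$
we have proved only the bounds of Theorem~\ref{t:any}. We do not know
whether \eqref{e:diagram} holds for Bernoulli initial data when every
possible change, in either direction, is made and conflicts are
resolved by priority. Second, the proof of Theorem~\ref{t:main} gives
no rate of convergence. It would be interesting to know how the rate
depends on $K$ and on the bias of the rule, especially at $\rho=1/2$.

\end{document}
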